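\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\bC{\mathbb C}
\newcommand\bH{\mathbb H}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fz{\mathfrak z}
\newcommand\vg{\check{\mathfrak g}}
\newcommand\vO{\check{\mathcal O}}
\newcommand\ve{\check e}
\newcommand\vh{\check h}
\newcommand\vf{\check f}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\hf{\tfrac12}
\newcommand\ad{\operatorname{ad}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Spherical unitary dual]{The spherical unitary dual of split
classical groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to reprove, in full and by a short argument,
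Barbasch's classification \cite{B} of the unitary spherical representations
of the split groups $SO(2n+1)$, $Sp(2n)$ and $SO(2n)$, over $\bR$ and over a
$p$-adic field.

Let $G$ be one of these groups, $K$ a maximal compact subgroup (hyperspecial
in the $p$-adic case), and $\vg$ the Lie algebra of the complex dual group. A
positive unramified character of the split torus is a vector $\chi\in\bR^n$,
which we view as an element of $\vg$. The principal series $X(\chi)$ has one
irreducible subquotient $L(\chi)$ with a $K$-fixed vector. As in \cite{B},
$\chi$ is real throughout; see \cite[chapter 16]{Kn} and \cite{BM2} for the
reduction to this case.

Write $\vg_j$ for the $j$-eigenspace of $\ad\chi$. The centralizer of $\chi$
has an open orbit in $\vg_1$. Choose $\ve$ in this orbit, and complete it to a
Lie triple with $\vh\in\vg_0$ and $\vf\in\vg_{-1}$. Let $\vO=\vO(\chi)$ be the
nilpotent orbit of $\ve$, and $\fz(\vO)$ the centralizer of the triple. Then
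$\chi=\vh/2+\nu$ with $\nu\in\fz(\vO)$, and $\chi$ determines these data up to
conjugacy. The theorem says that unitarity of $L(\chi)$ depends only on
$\nu\in\fz(\vO)$, and describes the unitary $\nu$ by inequalities.

\medskip
The $p$-adic case goes back to \cite{BM3}, and has another proof in \cite{MT}.
To my knowledge, the only complete proof over $\bR$ is the one in \cite{B}. It
obtains nonunitarity from the Kazhdan--Lusztig classification, computations on
two families of Weyl group representations, and a long induction by
deformations. Unitarity and the necessary irreducibility results are proved
there with cells, associated cycles, cohomological induction and
Kazhdan--Lusztig--Vogan theory. Parts of the theorem have since been treated by
other methods. The inclusion of the real unitary parameters among the $p$-adic
ones is made functorial in \cite{CT}. The unitarity of $L(\vh/2)$ is covered by
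\cite{BMSZ}. The generic case has a uniform proof in \cite{C}.

\medskip
The proof given here is a cycle of three implications. The inequalities imply
unitarity over $\bR$. This implies unitarity for the graded Hecke algebra,
which in turn implies the inequalities.

For the last implication we \emph{remove a column} from the partition of $\vO$.
A unitary spherical Hecke module has a derivative, which is a unitary spherical
module for a smaller algebra with parameter shifted by $\hf$. Induction then
takes care of all parts of size at least $2$. The conditions on the parts of
size $1$ are read off from the resolvent of a single operator.

For the first implication we \emph{add rows}, by lifting spherical functions
through the Weil representation. This gives the unitarity of $L(\vh/2)$ for
$\vO$ distinguished. It also lets us assume that the partition has a very long
row. In the presence of such a row, a few lines about intertwining operators
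replace the irreducibility theorem of \cite[section 10]{B}.

The results quoted without proof are general ones:
\begin{itemize}
\item the Barbasch--Moy equivalence (section \ref{s:hecke});
\item the basic theory of spherical functions and intertwining operators, with
the known eigenvalues on three multiplicity-free degenerate series (section
\ref{s:degenerate});
\item the correspondence of infinitesimal characters for dual pairs, and a
positivity theorem of Godement (section \ref{s:weil}).
\end{itemize}

Several ideas are borrowed. Petite $K$-types are due to Barbasch and Vogan, and
the representation of $K$ used in section \ref{s:petite} is from \cite{CT}. The
derivative is modelled on Bernstein's theorem that the highest derivative for
$GL(n)$ preserves unitarity \cite{Be}; for derivatives of Hecke modules in type
A see \cite{CS}. Generating functions like the one in section \ref{s:moment}
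occur in \cite{N}, and the sign rule in section \ref{s:sign} is the one for
generalized Hurwitz polynomials \cite{T}. The two Weyl group representations
implicit in that rule are those of \cite[Theorem B]{C}. Section \ref{s:theta}
is a spherical version of the method of \cite{Li1,Li2,He1,HLS,BMSZ}. Arguments
with operators $R(\Delta,\Delta)=1$, as in section \ref{s:key}, are familiar
for $GL(n)$ \cite{LM}. The final deformation follows \cite[section 3.2]{B}. As
far as I know, the new ingredients are the derivative and its identification
(sections \ref{s:derivative} and \ref{s:count}), and the use of a long row
(section \ref{s:key}).

\medskip
Sections \ref{s:param} and \ref{s:main} set up the combinatorics and state the
theorem. Section \ref{s:reduction} passes from the groups to the Hecke algebra.
Necessity is proved in sections \ref{s:calc} and \ref{s:necessary}, and
sufficiency in sections \ref{s:theta}--\ref{s:unitarity}.

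\section{Parameters and strings}\label{s:param}

\subsection{}
Let $V$ be the standard representation of $\vg$. It is symplectic of dimension
$2n$ for $G=SO(2n+1)$, orthogonal of dimension $2n+1$ for $G=Sp(2n)$, and
orthogonal of dimension $2n$ for $G=SO(2n)$. We identify
$\chi=(\chi_1,\dots,\chi_n)$ with the multiset of its eigenvalues on $V$. Unions
and inclusions of multisets always count multiplicities. The multiset
determines $\chi$ up to the group $W_n$ of signed permutations. For $SO(2n)$ the
extra sign change is an outer automorphism, which affects none of the
statements below.

\subsection{Strings}\label{s:strings}
The \emph{string} of length $a$ and center $s$ is
\[
[a]_s=\Big(s-\frac{a-1}2,\ s-\frac{a-3}2,\ \dots,\ s+\frac{a-1}2\Big),
\qquad [a]:=[a]_0 .
\]
Its \emph{end} is the number $s+a/2$. Call $a$ \emph{good} if $a$ is odd and
$V$ is orthogonal, or if $a$ is even and $V$ is symplectic. Otherwise call it
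\emph{bad}. Put $\kappa(a)=1$ for $a$ good and $\kappa(a)=\hf$ for $a$ bad. Then
\begin{equation}\label{e:kappa}
\kappa(a)+\kappa(b)\le 1+\frac{|a-b|}2\qquad\text{for } a\ne b .
\end{equation}

Suppose $\chi=\vh/2+\nu$, where $\nu$ centralizes a Lie triple with neutral
element $\vh$. Under the triple, $V=\bigoplus V_a\otimes\bC^a$. The space $V_a$
is orthogonal for $a$ good and symplectic for $a$ bad, and the centralizer of
the triple is the product of the corresponding $so(V_a)$ and $sp(V_a)$. The
multiset $\chi$ is the union of the $[a]_s$, with $s$ running over the
eigenvalues of $\nu$ on $V_a$.

Conversely, write $\chi$ as a union of strings in such a way that, for each
$a$, the centers of the strings of length $a$ are symmetric about $0$, and even
in number if $a$ is bad. Every such expression comes from a triple and a $\nu$.
We call it a \emph{decomposition} of $\chi$.

\subsection{Ends}\label{s:ends}
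Define
\[
\psi(z)=\prod_{\lambda\in\chi}\frac{z-\lambda+\hf}{z-\lambda-\hf}.
\]
This function determines $\chi$, because a periodic rational function is
constant. For any decomposition the product telescopes to
$\prod(z+p)/(z-p)$, taken over the ends $p$ of the strings.

Since $\psi(-z)=1/\psi(z)$, the zeros of $\psi$ are the negatives of its poles,
and $0$ is neither. Let $\CP=\CP(\chi)$ be the multiset of poles, with one $0$
adjoined if $V$ is orthogonal and the number of poles is not congruent to
$\dim V$ modulo $2$. Then:
\begin{enumerate}
\item[(P1)] $\psi(z)=\prod_{p\in\CP}(z+p)/(z-p)$, and $2\sum_{p\in\CP}p=\dim V$.
\item[(P2)] No two entries of $\CP$ have sum $0$.
\item[(P3)] For each $x\in\bR$, $\CP$ has as many entries in $x+\bZ$ as in
$-x+\bZ$.
\end{enumerate}
The sum in (P1) comes from expanding at infinity. Property (P3) holds because
each factor in the definition of $\psi$ has its zero and its pole in the same
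class modulo $\bZ$.

\section{The main result}\label{s:main}

\subsection{}\label{s:theorem}
Fix a decomposition and a length $a$. Write the eigenvalues of $\nu$ on $V_a$
as $\pm\nu_1,\dots,\pm\nu_r$ with $\nu_i\ge0$, together with one more $0$ if
$\dim V_a$ is odd.

\begin{definition}
A decomposition is \emph{allowable} if $\nu_i<\kappa(a)$ for all $a$ and $i$,
and the following hold for each good $a$.
\begin{enumerate}
\item[(A1)] $\nu_i+\nu_j\ne1$ for $i\ne j$.
\item[(A2)] If $\nu_i>\hf$, then $\nu_j\neq\nu_i$ for $j\ne i$, and the number
of $j$ with $|\nu_j-\hf|<|\nu_i-\hf|$ is even.
\item[(A3)] If $0$ is not an eigenvalue of $\nu$ on $V_a$, then $r$ is even.
\end{enumerate}
\end{definition}

These are the conditions of \cite[Theorem 3.1]{B}. Indeed, order the
coordinates as
\[
0\le\nu_1\le\dots\le\nu_k\le\hf<\nu_{k+1}<\dots<\nu_{k+l}<1 .
\]
Then (A2) asks for an even number of them in $(1-\nu_{k+1},\hf]$, and an odd
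number in each interval $(1-\nu_{k+j+1},1-\nu_{k+j})$, $1\le j<l$. Condition
(A3) asks for $\nu_1=0$ on a factor of type D and odd rank.

The \emph{complementary series} of an orbit $\vO$ is the set of real
semisimple $\nu\in\fz(\vO)$ for which $\vO(\vh/2+\nu)=\vO$ and $L(\vh/2+\nu)$ is
unitary.

\begin{theorem}[Barbasch]
Let $G$ be split $SO(2n+1)$, $Sp(2n)$ or $SO(2n)$ over $\bR$ or a $p$-adic
field. Then $L(\chi)$ is unitary if and only if the decomposition of $\chi$
attached to $\vO(\chi)$ is allowable. The complementary series of any $\vO$ is
equal to the complementary series of the zero orbit of $\fz(\vO)$.
\end{theorem}

\subsection{}\label{s:attached}
We never have to compute $\vO(\chi)$, because of the next lemma.

\begin{lemma}
An allowable decomposition of $\chi$ is the one attached to $\vO(\chi)$.
\end{lemma}

\begin{proof}
We must show $[\vg_0,\ve]=\vg_1$. Since $\vg=[\vg,\ve]\oplus\ker\ad\vf$, it is
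enough that $1$ is not an eigenvalue of $\ad\chi$ on $\ker\ad\vf$. Embed $\vg$
in $V\otimes V$. The eigenvalues in question have the form $s+t-k$, where $s,t$
are eigenvalues of $\nu$ on $V_a,V_b$ and $k\in|a-b|/2+\bZ_{\ge0}$. They are less
than $1$ if $a\ne b$, by \eqref{e:kappa}, and also if $a=b$ and $k\ge1$. The
part with $k=0$ is $\fz(\vO)$. No root of $\fz(\vO)$ takes the value $1$ on
$\nu$, by the bounds on the $\nu_i$ and (A1).
\end{proof}

\subsection{}\label{s:plan}
The conditions for a length $a$ depend only on the orthogonal or symplectic
space $V_a$ and the action of $\nu$ on it. So the second assertion of the
theorem follows from the first and the lemma. For the first, it is enough to
prove that the following are equivalent.
\begin{enumerate}
\item[(a)] $\chi$ has an allowable decomposition.
\item[(b)] $L(\chi)$ is unitary over $\bR$.
\item[(c)] The spherical module $L_\bH(\chi)$ of the graded Hecke algebra is
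unitary.
\item[(d)] $L(\chi)$ is unitary over a given $p$-adic field.
\end{enumerate}

\section{The Hecke algebra and petite $K$-types}\label{s:reduction}

\subsection{}\label{s:hecke}
Let $s_{ij}\in W_n$ be the transpositions and $t_i$ the sign changes. Take the
linear forms $x_i\pm x_j$ $(i<j)$ and $x_i$ as positive roots, with parameters
$k_\alpha=1$ and $k_\alpha=c$ respectively. The algebra $\bH=\bH_n(c)$ is
$\bC[x_1,\dots,x_n]\otimes\bC[W_n]$, with the relations
\begin{equation}\label{e:cross}
s_\alpha f-s_\alpha(f)s_\alpha=k_\alpha\frac{f-s_\alpha(f)}{\alpha}
\qquad(\alpha\text{ simple},\ f\in\bC[x]).
\end{equation}
Put $y_i=x_i-T_i$, where
\begin{equation}\label{e:T}
T_i=\frac12\sum_{j>i}s_{ij}-\frac12\sum_{j<i}s_{ij}
+\frac12\sum_{j\ne i}s_{ij}t_it_j+c\,t_i .
\end{equation}
The relations \eqref{e:cross} say exactly that $W_n$ acts on $y_1,\dots,y_n$ by
signed permutations under conjugation. A module is \emph{unitary} if it has an
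inner product for which $W_n$ is unitary and the $y_i$ are skew-adjoint. Let
$L_\bH(\chi)$ be the irreducible module with central character $\chi$ and a
nonzero $W_n$-fixed vector.

The values $c=\hf,\,1,\,0$ correspond to $SO(2n+1)$, $Sp(2n)$, $SO(2n)$. The
algebra $\bH_n(0)$ is the graded Hecke algebra of type $D_n$ extended by its
diagram automorphism. By induction and restriction, the extension does not
change the set of $\chi$ with a unitary spherical module.

The theorem of Barbasch and Moy states that, for a split $p$-adic group and
real $\chi$, $L(\chi)$ is unitary if and only if $L_\bH(\chi)$ is (\cite{BM1},
\cite{BM2}; see also \cite{BC}). This is (c)$\Leftrightarrow$(d).

\subsection{}\label{s:petite}
The implication (b)$\Rightarrow$(c) is known \cite{CT}. We include the short
proof.

\begin{proposition}
If $L(\chi)$ is unitary over $\bR$, then $L_\bH(\chi)$ is unitary.
\end{proposition}

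\begin{proof}
Let $W$ be the Weyl group of $G$, and $M=\{\pm1\}^n$ the compact part of the
torus. Take $\chi$ dominant. Since $L(\chi)$ is hermitian, the long element
satisfies $w_0\chi=-\chi$. Unitarity means that the long intertwining operator
$X(\chi)\to X(-\chi)$, normalized to fix the spherical vector, is positive
semidefinite on $L^2(K/M)$. In the same way \cite{BM3}, $L_\bH(\chi)$ is unitary
if and only if
\[
a(\chi)=\frac{k_{\alpha_l}+\lambda_ls_{\alpha_l}}{k_{\alpha_l}+\lambda_l}
\cdots
\frac{k_{\alpha_1}+\lambda_1s_{\alpha_1}}{k_{\alpha_1}+\lambda_1}
\]
is positive semidefinite in the regular representation of $W$. Here
$w_0=s_{\alpha_l}\cdots s_{\alpha_1}$ is reduced, and
$\lambda_i=\alpha_i(s_{\alpha_{i-1}}\cdots s_{\alpha_1}\chi)$.

Let $Z$ be a finite-dimensional representation of $K$. By Frobenius
reciprocity the long operator acts on $Z^M$, as a product of operators for the
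subgroups $SL(2,\bR)$ attached to the $\alpha_i$. The $i$-th factor is $1$ on
the $SO(2)$-weight $0$, and is
$(k_{\alpha_i}-\lambda_i)/(k_{\alpha_i}+\lambda_i)$ on the weights $\pm2$. The
reflection $s_{\alpha_i}$ acts on these by $1$ and $-1$. So if $Z^M$ involves no
other weights, the operator is $a(\chi)$.

Let $D$ be the complexified defining representation of $G$, and $D_i$ the sum
of its weight spaces $\pm\epsilon_i$. Let $\delta$ be the determinant of
$K=U(n)$, or of the last factor $O(n)$ of $K$ in the orthogonal cases. Take
$Z=D^{\otimes n}\otimes\delta$. On $M$ the character $\delta$ is the product of
all the signs, so
\[
Z^M=\bigoplus_{\sigma\in S_n}
D_{\sigma(1)}\otimes\dots\otimes D_{\sigma(n)}\otimes\delta .
\]
The group $W$ permutes freely the lines spanned by products of weight vectors.
Hence $Z^M$ contains the regular representation.

It remains to check the $SO(2)$-weights. For a root $\epsilon_i\pm\epsilon_j$,
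two tensor factors contribute $\pm1$ each. For a root $2\epsilon_i$ of $Sp(2n)$,
one tensor factor and $\delta$ contribute $\pm1$ each. For a root $\epsilon_i$
of $SO(2n+1)$, one tensor factor contributes $0$ or $\pm2$. All other factors
contribute $0$.
\end{proof}

\section{Hecke algebra calculations}\label{s:calc}

In this section $n\ge1$, $c\in\{0,\hf,1\}$, and $X=L_\bH(\chi)$ is unitary with
unit spherical vector $v$. Thus $X=\bC[x]v$. Put
\[
u=x_1+\hf,\qquad \gamma=c-\hf,\qquad
\varphi(z)=\prod_{i=1}^n\frac{(z+\hf)^2-\chi_i^2}{(z-\hf)^2-\chi_i^2}.
\]
If $V$ is symplectic, then $\gamma=0$ and $\varphi=\psi$. If $V$ is orthogonal,
then $\gamma=\pm\hf$ and
\begin{equation}\label{e:phipsi}
(z+\gamma)\varphi(z)=(z-\hf)\psi(z),\qquad
\varphi(0)=\begin{cases}-1&\text{if }0\in\CP,\\ \ \ 1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{}\label{s:moment}
We first compute the resolvent of $u$ from the central character.

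\begin{lemma}
$\displaystyle\big\langle(z-u)^{-1}v,v\big\rangle
=\frac{(z+\gamma)(\varphi(z)-1)}{2nz}$.
\end{lemma}

\begin{proof}
For $f\in\bC[x]$ consider Macdonald's symmetrization
\[
S(f)=\frac1{|W_n|}\sum_{w\in W_n}
w\Big(f\prod_{\alpha>0}\frac{\alpha+k_\alpha}{\alpha}\Big).
\]
It is an invariant polynomial of degree at most $\deg f$, and $S(1)=1$. In the
module $\bH\otimes_{\bC[W_n]}\bC=\bC[x]$, a simple reflection satisfies
\[
(s_\alpha-1)\cdot f=(f-s_\alpha(f))\,\frac{k_\alpha-\alpha}{\alpha}.
\]
So the fixed vectors are the invariant polynomials. Also $S$ kills
$(s_\alpha-1)\cdot f$, since the expression being averaged is then odd under
$s_\alpha$. Thus $S$ is the projection onto the fixed vectors, and
$\langle fv,v\rangle=S(f)(\chi)$.

Let $f=f(x_1)$, and average first over the stabilizer $W_{n-1}$ of $x_1$. For
generic $\chi$ this gives
\[
2n\,S(f)(\chi)=\sum_i\sum_{\lambda=\pm\chi_i}f(\lambda)\,
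\frac{\lambda+c}{\lambda}\prod_{j\ne i}
\frac{(\lambda+1)^2-\chi_j^2}{\lambda^2-\chi_j^2}.
\]
The coefficient of $f(\lambda)$ is the residue of $(z+\gamma)(\varphi(z)-1)/z$
at $z=\lambda+\hf$. For generic $\chi$ this function has no other poles, and it
vanishes at infinity. Hence it equals $2n\sum_{k\ge0}S(u^k)(\chi)z^{-k-1}$. The
coefficients of both expansions are polynomials in $\chi$, so the identity
holds for all $\chi$.
\end{proof}

\subsection{}\label{s:rankone}
We now compute the same resolvent from the inner product. Let $\CQ$ be $\CP$,
except that one entry $\hf$ is deleted if $V$ is orthogonal and $\hf\in\CP$. (For
$n=0$ this gives $\CQ=\emptyset$.)

\begin{lemma}\
\begin{enumerate}
\item The minimal polynomial of $u$ on $X$ is $\prod_{p\in\CQ}(z-p)$.
\item There is a nonzero finite sum $g(z)=\sum b_j/(z^2-r_j)$, with $b_j>0$ and
$r_j\le\gamma^2$, such that
\[
\varphi(z)=\frac{F(z)+z}{F(z)-z},\qquad F=\frac1g-\gamma .
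\]
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the space of $W_{n-1}$-fixed vectors. It is stable under $u$, $y=y_1$,
$t=t_1$, and the orthogonal projection $e$ onto $\bC v$. The sum of coset
representatives $1+t+\sum_{j>1}s_{1j}(1+t_1t_j)$ acts on it as $2ne$. So
\eqref{e:T} gives
\begin{equation}\label{e:u}
u=y+\gamma t+ne,\qquad u^*=tut=-u+2\gamma t+2ne .
\end{equation}

(1) Let $E=\bC[u]v$. From $tu=u^*t$ and \eqref{e:u}, induction on $j$ gives
$tu^jv\in E$. Hence $E=tE=\bC[u^*]v$. It follows that $f(u)v=0$ if and only if
$\langle u^jf(u)v,v\rangle=0$ for all $j$. So the minimal polynomial of $u$ on
$E$ is the denominator of the function in Lemma \ref{s:moment}. Its roots are
$\CQ$, by \eqref{e:phipsi}. Since $X=\bC[x]v$, the same polynomial in $u$ kills
$X$.

(2) Put $B=y+\gamma t$. As $y$ is skew-adjoint and anticommutes with $t$, the
operator $B^2=y^2+\gamma^2$ is self-adjoint, commutes with $t$, and is at most
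$\gamma^2$. Therefore $g(z)=n\langle(z^2-B^2)^{-1}v,v\rangle$ has the stated
form. Since $y$ exchanges the eigenspaces of $t$, we have
$n\langle(z-B)^{-1}v,v\rangle=(z+\gamma)g(z)$. Now $u=B+ne$ is a rank one
perturbation of $B$, so
\[
n\big\langle(z-u)^{-1}v,v\big\rangle=\frac{(z+\gamma)g(z)}{1-(z+\gamma)g(z)} .
\]
Comparison with Lemma \ref{s:moment} gives $\varphi-1=2z/(F-z)$.
\end{proof}

\subsection{}\label{s:sign}
Part (2) of the lemma restricts the position of the poles.

\begin{proposition}
If $V$ is symplectic, all entries of $\CP$ are positive. If $V$ is orthogonal,
the following hold.
\begin{enumerate}
\item All entries of $\CP$ are greater than $-\hf$.
\item A negative entry $-q$ occurs only once, and the number of entries with
$|p|<q$ is even.
\item If $\hf\notin\CP$, the number of entries with $|p|<\hf$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z>0$ we have $F'(z)>0$ wherever $F$ is finite. For $z\ge|\gamma|$ the value
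$F(z)$ is finite and at least $-\gamma$. A zero $q>0$ of $\varphi$ satisfies
$F(q)=-q$. Hence $q\le|\gamma|$, and
\begin{equation}\label{e:slope}
\varphi'(q)=-\frac{F'(q)+1}{2q}<0 .
\end{equation}
If $\gamma=0$, then $\psi$ has no positive zero, and so no negative pole.

Let $V$ be orthogonal. Then $\psi$ has no zero greater than $\hf$. It has none
at $\hf$ either. For $\gamma=-\hf$ this is because $F(\hf)\ge\hf$. For
$\gamma=\hf$ it follows from \eqref{e:phipsi}, since the positive zeros of
$\varphi$ are simple. This proves (1).

In $(0,\hf)$ the zeros and poles of $\varphi$ are the numbers $|p|$, $p\in\CP$,
which lie there. So by \eqref{e:phipsi}, the sign of $\varphi$ just to the left
of a point $q\in(0,\hf]$ is $(-1)^{\#\{p\in\CP\,:\,|p|<q\}}$. Now (2) follows
from \eqref{e:slope}.

In (3), $\psi(\hf)$ is finite and nonzero. If $\gamma=\hf$, then
$\varphi(\hf)=0$ and \eqref{e:slope} applies. If $\gamma=-\hf$, then
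$F(\hf)>\hf$, so $\varphi(\hf)>0$.
\end{proof}

\subsection{The derivative}\label{s:derivative}
Let $d=|\CP|$. Then $d\ge1$ by (P1), and $d\equiv\dim V\pmod 2$ if $V$ is
orthogonal. Put $\epsilon=1$ if $c=0$, or if $c=\hf$ and $d$ is odd. Put
$\epsilon=-1$ otherwise. Then $c'=c+\epsilon/2$ is again in $\{0,\hf,1\}$, and
passing from $c$ to $c'$ exchanges orthogonal and symplectic $V$. Primes will
denote the data attached to a parameter $\chi'$ of $\bH_m(c')$.

\begin{proposition}
There are $m\le n$ and a real parameter $\chi'$ of $\bH_m(c')$ such that
$L_\bH(\chi')$ is unitary, $\CQ'+\hf\subset\CP$, and
\[
\dim V'=\dim V-d+2j\qquad\text{for an integer } j\ge0 .
\]
\end{proposition}

\begin{proof}
Let $J$ be the set of the last $k$ indices. Let $\sigma_k$ be the character of
the signed permutations of $J$ which is $-1$ on transpositions and $\epsilon$ on
sign changes. The polynomial
\[
f_k=\prod_{i<l\text{ in }J}(x_i^2-x_l^2)\cdot
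\prod_{l\in J}x_l^{(1-\epsilon)/2}
\]
transforms by $\sigma_k$, and divides every polynomial that does.

Filter $X=\bC[x]v$ by degree. As a representation of $W_n$, $X$ is isomorphic to
the associated graded module $\bC[x]/I$, where $I$ is a $W_n$-stable ideal.
Choose $k\ge0$ maximal with $f_k\notin I$, and put $m=n-k$. Let $Y\subset X$ be
the space of vectors transforming by $\sigma_k$. Then $Y$ has a nonzero
$W_m$-fixed vector, and $\sigma_{k+1}$ does not occur in $X$ for any set of $k+1$
indices. The space $Y$ is stable under $W_m$, and under $x_i$ and $y_i$ for
$i\le m$.

Let $i\le m$, and let $w\in Y$ satisfy $t_iw=\epsilon w$. The vector
$w-\sum_{l\in J}s_{il}w$ transforms by $\sigma_{k+1}$ on $J\cup\{i\}$, so it is
zero. Therefore, on $Y$,
\[
\frac12\sum_{l\in J}s_{il}(1+t_it_l)
=\sum_{l\in J}s_{il}\,\frac{1+\epsilon t_i}2=\frac{1+\epsilon t_i}2 .
\]
This says that $T_i=T_i'+\hf$ on $Y$, where $T'_i$ is the element \eqref{e:T} for
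$\bH_m(c')$. The operators $x_i'=y_i+T_i'=x_i-\hf$ commute. So $W_m$ and
$y_1,\dots,y_m$ make $Y$ into a unitary $\bH_m(c')$-module.

Let $L_\bH(\chi')$ be an irreducible summand of $Y$ with a $W_m$-fixed vector.
The parameter $\chi'$ is real, because the $x_i$ have real eigenvalues. Since
$u'=u-\hf$, Lemma \ref{s:rankone}(1) gives $\CQ'+\hf\subset\CQ\subset\CP$.

By the same lemma $x_1^d\in I$, and hence $x_l^d\in I$ for all $l$. If $k\geq1$,
every monomial of $f_k$ contains a variable with exponent
$2k-2+(1-\epsilon)/2$. Thus $2k\le d+1$ if $\epsilon=1$, and $2k\le d$ if
$\epsilon=-1$. The four cases are
\[
\begin{array}{c|c|c|c|c}
c&d&\epsilon&c'&\dim V'-\dim V+d\\ \hline
0&\text{even}&1&1/2&d-2k\\
1&\text{odd}&-1&1/2&d-1-2k\\
1/2&\text{even}&-1&0&d-2k\\
1/2&\text{odd}&1&1&d+1-2k
\end{array}
\]
and the last column is always even and nonnegative.
\end{proof}

\section{Necessary conditions for unitarity}\label{s:necessary}

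\subsection{}\label{s:count}
Keep the notation of section \ref{s:derivative}. A count shows that $\chi'$ is
obtained from $\chi$ by shortening every string by one.

\begin{lemma}
We have $\dim V'=\dim V-d$, and $\CP=(\CP'+\hf)\cup\Omega$ with $\Omega$
symmetric under $p\mapsto1-p$.
\end{lemma}

\begin{proof}
Let $\eta=|\CP'|-|\CQ'|$. It is $0$ or $1$, and it is $0$ if $V$ is orthogonal.
Let $\Omega_0$ be the complement of $\CQ'+\hf$ in $\CP$. By (P1),
\begin{equation}\label{e:count}
\sum_{p\in\Omega_0}(2p-1)=(\dim V-d)-(\dim V'-\eta)=\eta-2j .
\end{equation}

By (P3) for $\chi$ and $\chi'$, the entries of $\Omega_0$ outside $\hf\bZ$ can
be grouped in pairs with integer sum. Such a sum is greater than $-1$ by
Proposition \ref{s:sign}, and nonzero by (P2). So each pair contributes a
nonnegative even integer to \eqref{e:count}. The other entries lie in
$\hf\bZ_{\ge0}$. Each contributes a nonnegative integer, except that an entry
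$0$ contributes $-1$. This happens at most once, and only if $\eta=0$.

It follows that $j=0$. The nonnegative contributions add up to $1$ if $\eta=1$
or $0\in\Omega_0$, and to $0$ otherwise. So every pair has sum $1$. The
remaining entries all equal $\hf$, apart from an entry $1$ if $\eta=1$, and
entries $0$ and $1$ if $0\in\Omega_0$. When $\eta=1$, the entry $1$ completes
$\CQ'+\hf$ to $\CP'+\hf$.
\end{proof}

\subsection{}
The next proposition gives (c)$\Rightarrow$(a).

\begin{proposition}
If $L_\bH(\chi)$ is unitary, then $\chi$ has an allowable decomposition whose
multiset of ends is $\CP$.
\end{proposition}

\begin{proof}
Use induction on $\dim V$. If $n=0$, then $\chi$ is empty or equal to $[1]$, and
the claim is clear. Otherwise take such a decomposition of $\chi'$. Replace each
$[a]_s$ in it by $[a+1]_s$, and add a string $[1]_{p-1/2}$ for each
$p\in\Omega$. The new strings are symmetric about $0$ and have ends $\CP$, so
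their union is $\chi$ by section \ref{s:ends}.

The length $a+1$ is good for $V$ exactly when $a$ is good for $V'$. So all the
conditions on lengths at least $2$ are inherited. It remains to treat the
length $1$, where the ends are the numbers $\hf\pm\nu_i$, with one more $\hf$ if
$\dim V_1$ is odd.

Let $V$ be symplectic. The strings of length $1$ are even in number, because
$\dim V$ is even and this holds for the other odd lengths. The positivity of the
ends in Proposition \ref{s:sign} gives $\nu_i<\hf$.

Let $V$ be orthogonal. Then $V'$ is symplectic, so the entries of $\CP'+\hf$
exceed $\hf$. Hence the entries of $\CP$ below $\hf$ are the $\hf-\nu_i$ with
$\nu_i>0$, and $\hf\in\CP$ exactly when $0$ is an eigenvalue on $V_1$. Now (P2)
gives (A1). Parts (1), (2) and (3) of Proposition \ref{s:sign} give $\nu_i<1$,
(A2) and (A3).
\end{proof}

\subsection*{Example}
Let $G=SO(5)$ and $\chi=[2]_\nu\cup[2]_{-\nu}$ with $0<\nu<\hf$. Then
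$\CP=\{1\pm\nu\}$ satisfies Proposition \ref{s:sign}. If $L_\bH(\chi)$ were
unitary, its derivative would have $\CP'=\{\hf\pm\nu\}$, which violates part
(3).

\section{Theta lifts of spherical functions}\label{s:theta}

From now on the field is $\bR$. We replace the special orthogonal groups by
$O(n+1,n)$ and $O(n,n)$, with their full maximal compact subgroups. By induction
and restriction, this does not change the set of $\chi$ for which $L(\chi)$ is
unitary.

\subsection{Spherical functions}
In this section we also allow the metaplectic group $Mp(2n,\bR)$. For it, $V$ is
symplectic of dimension $2n$, and $\tau$ is the character $\det^{1/2}$ of $K$.
For the other groups $\tau=1$.

Let $\Phi_\chi$ be the diagonal matrix coefficient of a unit vector of type
$\tau$ in the principal series with parameter $\chi$. It is the only
eigenfunction of $U(\fg)^G$ with infinitesimal character $\chi$ such that
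$\Phi(1)=1$ and $\Phi(kgk')=\tau(kk')\Phi(g)$. (The algebra $U(\fg)^G$ suffices
here because $S(\fg)^G\to S(\mathfrak p)^K$ is onto for split groups.) If the
group is linear, then $\Phi_\chi>0$, and $L(\chi)$ is unitary if and only if
$\Phi_\chi$ is positive definite.

Write the Cartan decomposition as $ka_tk'$, with $a_t\in A$ and
$t_1\ge\dots\ge t_n\ge0$. Put $|t|=\sum t_i$. Haar measure has density
$O(e^{2\rho(t)})$, and
\begin{equation}\label{e:growth}
|\Phi_\chi(ka_tk')|\le Ce^{\lambda|t|-\rho(t)}
\qquad\text{for any }\lambda>\max|\chi_i| .
\end{equation}
The derivatives of $\Phi_\chi$ satisfy the same bound \cite[chapter 7]{Kn}.

\subsection{Dual pairs}\label{s:weil}
Let $(H,G)$ be, in either order, one of the pairs
\[
\big(O(q,q),\,Sp(2m,\bR)\big),\qquad\big(O(q+1,q),\,Mp(2m,\bR)\big).
\]
Assume that $b=\dim V(G)-\dim V(H)$ is positive. It is a good length. Let $N$ be
the dimension of the defining space of $G$. If $H$ has positive rank and
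$\rho_1$ is the largest coordinate of its $\rho$, then in all four cases
\begin{equation}\label{e:N}
N=2\rho_1+b+1 .
\end{equation}

Realize the Weil representation $\omega$ on Schwartz functions of $m$ vectors in
the quadratic space, with the orthogonal group acting linearly. The Gaussian
$\xi_0$ transforms by $\tau$ under both $K_H$ and $K_G$. The groups $A_H$ and
$A_G$ act by dilations of the coordinates, so they take $\xi_0$ to positive
functions. For the same reason,
\begin{equation}\label{e:decay}
|\langle\omega(ka_tk')\xi,\xi'\rangle|\le C(\xi)C(\xi')e^{-N|t|/2}
\qquad(ka_tk'\in H),
\end{equation}
where $C$ is a continuous seminorm on the Schwartz space. We use two further
facts.
\begin{enumerate}
\item[(i)] \cite{P} For $z\in U(\fg)^G$ there is $z'\in U(\mathfrak h)^H$ with
$\omega(z)=\omega(z')$, such that the value of $z'$ at any infinitesimal
character $\chi$ is the value of $z$ at $\chi\cup[b]$.
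\item[(ii)] (\cite{G}; in this matrix form, \cite{He2}.) Let $\sigma,\sigma'$ be
unitary representations of a unimodular group, and let $u_i,u'_i$ be finitely
many vectors whose matrix coefficients are square integrable. Then
\[
\int\sum_{i,j}\langle\sigma(h)u_i,u_j\rangle
\langle\sigma'(h)u'_i,u'_j\rangle\,dh\ge0 .
\]
\end{enumerate}

\subsection{}\label{s:lift}
The lift adds the string $[b]$ to a parameter.

\begin{proposition}
Let $\chi$ be a real parameter of $H$ with all $|\chi_i|<(b-1)/2$, and assume
$\Phi_\chi>0$ on $A_H$. Put $\tilde\chi=\chi\cup[b]$.
\begin{enumerate}
\item $\Phi_{\tilde\chi}>0$ on $A_G$.
\item If $\Phi_\chi$ is positive definite, so is $\Phi_{\tilde\chi}$.
\item The converse of (2) holds if the rank of $G$ is at least the dimension of
the defining space of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[
(\xi,\xi')=\int_H\langle\omega(h)\xi,\xi'\rangle\,
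\overline{\Phi_\chi(h)}\,dh .
\]
If $H$ has rank $0$, it is finite, and this is a nonnegative form given by an
orthogonal projection. Otherwise choose $\lambda<(b-1)/2$ in \eqref{e:growth}.
By \eqref{e:N} and \eqref{e:decay}, the integral converges, and defines a
continuous $G$-invariant form on the Schwartz space.

(1) Put $\Theta(g)=(\omega(g)\xi_0,\xi_0)$. For $g\in A_G$ the integrand is
$K_H$-biinvariant and positive on $A_H$. So $\Theta>0$ on $A_G$. By (i) and
integration by parts, $\Theta$ has infinitesimal character $\tilde\chi$. It
transforms by $\tau$ on both sides. Hence $\Theta=\Theta(1)\Phi_{\tilde\chi}$ with
$\Theta(1)>0$.

(2) We show that the form is nonnegative when $H$ has positive rank. Let $N_2$
be the even integer with $2\rho_1<N_2\le2\rho_1+2$. Then
$N_1=N-N_2\ge b-1>2\lambda$. Split the defining space of $G$ into orthogonal
summands of dimensions $N_1$ and $N_2$. Accordingly
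$\omega|_H=\omega_1\otimes\omega_2$, and $\omega_i$ satisfies \eqref{e:decay}
with $N_i$ in place of $N$.

The coefficients of $\omega_2$ are square integrable since $N_2>2\rho_1$. The
coefficients of $\omega_1$, multiplied by $\overline{\Phi_\chi}$, are square
integrable since $N_1>2\lambda$. These products are coefficients of a unitary
representation, because $\overline{\Phi_\chi}$ is positive definite. So (ii)
gives $(\xi,\xi)\ge0$ for finite sums of pure tensors, and these are dense.

(3) Suppose $\Theta$ is positive definite. Then the form is nonnegative on the
span of $\omega(G)\xi_0$, and so on $U(\fg)\xi_0$. In the Fock model, the
polynomials of $K_H$-type $\tau$ are the invariants of the linear action of
$K_H$. By classical invariant theory they are generated by quadratic ones. For
each quadratic invariant there is an element of $\mathfrak p_G\otimes\bC$ which
acts as multiplication by it, plus an operator that lowers the degree
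\cite[section 3]{Ho}. By induction on the degree, all the invariants lie in
$U(\fg)\xi_0$. Since $(\xi,\xi)$ is continuous and depends only on the component
of $\xi$ of $K_H$-type $\tau$, it is nonnegative for every $\xi$.

Let $D$ be the defining space of $H$, and $r$ the rank of $G$. After a partial
Fourier transform if needed, $\omega|_H$ is the linear action on functions on
$D^r$, tensored with a representation $\omega'$. Here $\omega'$ is a Weil
representation if $H$ is metaplectic, and is trivial otherwise. As
$r\ge\dim D$, the $r$-tuples that span $D$ form a nonempty open set. The linear
group underlying $H$ acts on it freely and properly. Take a local slice
$\Sigma$, a function $0\ne\beta\in C_c^\infty(\Sigma)$, and a smooth vector
$\eta\ne0$ of $\omega'$. For $f\in C_c^\infty(H)$, genuine if $H$ is metaplectic,
set
\[
\xi(hx)=f(h)\beta(x)\,\omega'(h)\eta\qquad(h\in H,\ x\in\Sigma).
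\]
Lebesgue measure on $H\Sigma$ is the product of Haar measure and a measure on
$\Sigma$. So $\langle\omega(h)\xi,\xi\rangle$ is a positive multiple of
$\int_Hf(h^{-1}g)\overline{f(g)}\,dg$. The inequalities $(\xi,\xi)\ge0$ now say
that $\Phi_\chi$ is positive definite.
\end{proof}

\subsection{}\label{s:rows}
We return to the linear groups.

\begin{corollary}\
\begin{enumerate}
\item If $\chi$ is a union of strings $[b_i]$ of good lengths, then $L(\chi)$ is
unitary.
\item Let $\chi$ be any real parameter. Let $b$ be a sufficiently large good
length, and $b'$ a good length sufficiently large in terms of $b$. If
$L(\chi\cup[b]\cup[b'])$ is unitary, so is $L(\chi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A pair $[a]\cup[a]$ is added by unitary induction from the trivial
character of $GL(a,\bR)$. So assume $b_1<\dots<b_r$. Start with the empty
parameter and add $[b_1],\dots,[b_r]$ in turn, using parts (1) and (2) of the
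proposition. The starting group is $O(0,0)$ if $V$ is orthogonal. If $V$ is
symplectic, it is $O(1,0)$ for $r$ even and $Mp(0,\bR)$ for $r$ odd. The chain
then ends at $G$.

(2) Apply parts (1) and (3) of the proposition twice.
\end{proof}

\section{Intertwining operators}\label{s:operators}

\subsection{}\label{s:RJ}
We let $[a]_s$ also denote the character $|\det|^s$ of $GL(a,\bR)$, and use
$\times$ and $\rtimes$ for normalized parabolic induction. If a string $\Gamma$
consists of $\Gamma'$ followed by $\Gamma''$, then
$\Gamma\subset\Gamma'\times\Gamma''$.

Let $\Delta,\Delta'$ be strings, and let $\pi$ be a subquotient of a spherical
principal series, with $\pi^K\ne0$. There are standard intertwining operators
\[
R(\Delta,\Delta'):\Delta\times\Delta'\to\Delta'\times\Delta,\qquad
J_\pi(\Delta):\Delta\rtimes\pi\to(-\Delta)\rtimes\pi .
\]
We normalize them to fix the spherical vector, and use the same symbols for
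operators induced from them. On each $K$-isotypic space they are meromorphic in
the centers of the strings. We call them \emph{regular} at a point if they are
holomorphic there. The following properties are standard (\cite{Kn},
\cite{VW}).

The operator $J_\pi$ is compatible with passing to submodules and quotients of
$\pi$. We have $R(\Delta',\Delta)R(\Delta,\Delta')=1$,
$J_\pi(-\Delta)J_\pi(\Delta)=1$, and
\begin{equation}\label{e:factor}
J_{\Delta'\rtimes\pi}(\Delta)
=R(\Delta',-\Delta)\,J_\pi(\Delta)\,R(\Delta,\Delta').
\end{equation}
If $\pi$ is unitary, $J_\pi([a]_s)$ is self-adjoint for real $s$ and unitary for
imaginary $s$. In particular it is regular at $s=0$. Finally,
$R(\Delta,\Delta')$ is the restriction of a product of $GL(2,\bR)$-operators, one
for each pair of entries $x\in\Delta$, $x'\in\Delta'$. Hence
\begin{equation}\label{e:rank1}
R(\Delta,\Delta')\text{ is regular if no difference $x-x'$ is a negative
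integer.}
\end{equation}

\subsection{Degenerate series}\label{s:degenerate}
Write $1$ for the trivial representation of the group of rank $0$.

\begin{lemma}
Let $s,t$ be real.
\begin{enumerate}
\item $R([a]_s,[b]_t)$ is regular if $|s-t|<1+|a-b|/2$. For $a=b$ it is positive
definite in this range, and it is the identity when $s=t$.
\item $J_1([a]_s)$ is regular if $|s|<\kappa(a)$. For $a$ bad, $J_1([a])$ is the
identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Leave $O(a+1,a)$ aside for the moment. In the other cases the nilradical is
abelian, the $K$-types have multiplicity one, and the eigenvalues are given by
the recursion of \cite{BOO}. See \cite{OP} for $GL$, \cite{KR} for $Sp$, and
\cite{S}, \cite{MS} for $O(a,a)$. The data are as follows.
\[
\begin{array}{l|l|c|c}
\text{group}&K\text{-types}&\text{step}&\varrho\\ \hline
GL(a+b,\bR),\ a\le b&\mu_1\ge\dots\ge\mu_a\ge0,\text{ even}
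&\mu_j\to\mu_j+2&(a+b)/2\\
Sp(2a,\bR)&\mu_1\ge\dots\ge\mu_a,\text{ even}&\mu_j\to\mu_j+2&(a+1)/2\\
O(a,a)&\mu\otimes\mu,\ \mu\in\widehat{O(a)}&\mu_j\to\mu_j+1&(a-1)/2
\end{array}
\]
Each $K$-type is reached from the trivial one by such steps and their inverses.
A step multiplies the eigenvalue by
\[
\frac{d-\lambda}{d+\lambda},\qquad d=\mu_j+\varrho-j+1,
\]
where $\lambda=s-t$ in (1) and $\lambda=s$ in (2). (In (1) with $a\ne b$ this
holds up to a sign, which depends on how source and target are identified.) In
(1) we have $d\ge1+(b-a)/2$. In (2), $d\in\bZ$ for $a$ good, the factor being
$-1$ if $d=0$, and $d\in\hf+\bZ$ for $a$ bad. The claims follow in these cases.

Now restrict $[a+1]_s\rtimes1$ from $O(a+1,a+1)$ to $O(a+1,a)\times O(1)$. A
maximal isotropic subspace of $\bR^{a+1,a}$ lies in exactly two maximal
isotropic subspaces of $\bR^{a+1,a+1}$. The group $O(1)$ exchanges them, and the
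$\rho$-shift is $a/2$ for both groups. So the $O(1)$-fixed vectors form
$[a]_s\rtimes1$. By generic irreducibility, $J_1([a]_s)$ is the restriction of
$J_1([a+1]_s)$. The length $a$ is good for $O(a+1,a)$ exactly when $a+1$ is good
for $O(a+1,a+1)$, so this case follows too.
\end{proof}

\subsection{}\label{s:key}
Let $\chi_0$ be a union of strings of good lengths with center $0$, and put
$\pi_0=L(\chi_0)$.

\begin{lemma}
The operator $J_{\pi_0}([a]_s)$ is regular for $0<|s|<\kappa(a)$. It is regular
and equal to the identity at $s=0$ in each of two cases:
\begin{enumerate}
\item $a$ is bad;
\item the strings of $\chi_0$ include $[a]$ and some $[b]$ with $b>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\pi_0$ is a subquotient of
$[1]_{z_1}\times\dots\times[1]_{z_m}\rtimes1$, where the $z_i$ are the
coordinates of $\chi_0$. Let $|s|<\kappa(a)$, with $s\ne0$ if $a$ is good. Then
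no entry of $[a]_{\pm s}$ differs from a $z_i$ by an integer. So
\eqref{e:factor}, \eqref{e:rank1} and Lemma \ref{s:degenerate}(2) give
regularity. In case (1) they show that the operator at $s=0$ is conjugate to
the identity.

In case (2), put $\Delta=[a]$ and
\[
\Gamma=\Big(-\frac{b-1}2,\dots,\frac{a-1}2\Big).
\]
Then $\Gamma\cup(-\Gamma)=[a]\cup[b]$. Also $\Gamma\subset\Gamma'\times\Delta$,
where the entries of $\Gamma'$ are smaller than those of $\Delta$. Let $\pi'$ be
the spherical module whose parameter is $\chi_0$ without $[a]$ and $[b]$. It is
unitary by Corollary \ref{s:rows}(1), so $J=J_{\pi'}(\Delta)$ is regular. We let
$J$ act on the last factor of any module of the form
$\dots\times\Delta\rtimes\pi'$.

Let $\Pi$ be the submodule generated by the spherical vector in
\[
\Gamma\rtimes\pi'\subset\Gamma'\times\Delta\rtimes\pi' .
\]
It has $\pi_0$ as a quotient. Since $J$ commutes with the group and fixes the
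spherical vector, it is the identity on $\Pi$. Hence it is the identity on
\[
\Delta\rtimes\Pi\subset\Delta\times\Gamma'\times\Delta\rtimes\pi' .
\]

The string $\Gamma$ has length $(a+b)/2$ and center $(a-b)/4$. So
$R(\Delta,\Gamma)$ and $R(\Gamma,\Delta)$ are regular by Lemma
\ref{s:degenerate}(1). The operator $R(\Delta,\Gamma)$ is the restriction of
$R(\Delta,\Gamma')$ on the first two factors, followed by $R(\Delta,\Delta)$ on
the last two. The former is regular by \eqref{e:rank1} and commutes with $J$.
The latter is the identity. Therefore $J$ is the identity on the image of
$\Delta\rtimes\Pi$ under $R(\Delta,\Gamma)$.

By \eqref{e:factor}, $J_{\Gamma\rtimes\pi'}(\Delta)$ is regular, and on
$\Delta\rtimes\Pi$ it equals
\[
R(\Gamma,\Delta)\,J\,R(\Delta,\Gamma)=R(\Gamma,\Delta)R(\Delta,\Gamma)=1 .
\]
Now pass to the quotient $\Delta\rtimes\pi_0$.
\end{proof}

\section{Unitarity}\label{s:unitarity}

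\subsection{}\label{s:regular}
It remains to prove (a)$\Rightarrow$(b). Write an allowable decomposition as
\begin{equation}\label{e:dec}
\chi=\chi_0\cup\bigcup_{j=1}^k\big(\Delta_j\cup-\Delta_j\big),\qquad
\Delta_j=[a_j]_{\nu_j},\quad0\le\nu_j<\kappa(a_j),
\end{equation}
where $\chi_0$ consists of all the strings of good length with center $0$.
Adding $[b]$ and $[b']$, for two new good lengths, keeps the decomposition
allowable. So by Corollary \ref{s:rows}(2) we may assume that \emph{$\chi_0$ has
a string longer than all the $\Delta_j$}.

Let $\chi'$ be obtained from \eqref{e:dec} by keeping only some of the indices
$j$, and put $\pi=L(\chi')$. Let $a$ be one of $a_1,\dots,a_k$.

\begin{lemma}
Suppose $0<s<\kappa(a)$, and $s+\nu_j\ne1$ for all the retained $j$ with $a_j=a$.
Then $J_\pi([a]_s)$ is regular and invertible. If $a$ is bad, or if $[a]$ is a
string of $\chi_0$, then $J_\pi([a]_s)$ is regular and equal to the identity at
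$s=0$.
\end{lemma}

\begin{proof}
The module $\pi$ is a subquotient of the module induced from $\pi_0$ and the
retained $\Delta_j$. By \eqref{e:factor} and Lemma \ref{s:key}, it is enough
that $R([a]_{\pm s},\Delta_j)$ and $R(\Delta_j,[a]_{\pm s})$ are regular, for the
given $s$ and for $s=0$. If $a_j\ne a$, this follows from \eqref{e:kappa} and
Lemma \ref{s:degenerate}(1). If $a_j=a$, each of the numbers $|s\pm\nu_j|$ is
either less than $1$ or not an integer. So Lemma \ref{s:degenerate}(1) or
\eqref{e:rank1} applies.
\end{proof}

\subsection{Proof of sufficiency}
We use induction on $k$, with $\chi_0$ fixed. The case $k=0$ is Corollary
\ref{s:rows}(1). For the induction step, recall that a continuous family of
invertible hermitian matrices which is positive definite at one point is
positive definite throughout. We apply this on each $K$-isotypic space. Let
$a=a_1$.

\medskip
\noindent\textbf{Case 1: $a$ is bad, or only one $\Delta_j$ has length $a$.}
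If $a$ is good, (A3) shows that $[a]$ is a string of $\chi_0$. Remove
$\pm\Delta_1$. The remaining decomposition is allowable, so the corresponding
$\pi$ is unitary. By Lemma \ref{s:regular}, the self-adjoint operator
$J_\pi([a]_s)$ is invertible for $0\le s\le\nu_1$, and is the identity at $s=0$.
It therefore defines a positive definite invariant form on
$\Delta_1\rtimes\pi$. The spherical constituent of this module is $L(\chi)$.

\medskip
\noindent\textbf{Case 2: $a$ is good, and at least two $\Delta_j$ have length
$a$.}
Order their centers by distance from $\hf$. Let $\nu$ be the nearest and $\nu'$
the next. By (A1) and (A2),
\[
0<\nu'<\hf,\qquad\nu'\le\nu<1-\nu' .
\]
Remove $[a]_{\pm\nu}$ and $[a]_{\pm\nu'}$. The parities in (A2) and (A3) do not
change, so the corresponding $\pi$ is unitary.

For $\nu'\le s\le\nu$ consider the operator
\[
A(s)=R([a]_{-\nu'},[a]_{-s})\,J_\pi([a]_s)\,
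R([a]_s,[a]_{-\nu'})\,J_\pi([a]_{\nu'})
\]
on $[a]_s\times[a]_{\nu'}\rtimes\pi$. It is the normalized intertwining operator
for the involution which changes the signs of both strings. So it is
self-adjoint and defines an invariant form.

The two factors $R$ are regular and invertible because $|s\pm\nu'|<1$. For the
factors $J_\pi$ we check the hypothesis of Lemma \ref{s:regular}. A retained
center $\nu_j$ of length $a$ satisfies $|\nu_j-\hf|\ge\hf-\nu'$. So $s+\nu_j=1$
would force $s=\nu'$, contrary to (A1). Thus $A(s)$ is regular and invertible on
the whole interval.

At $s=\nu'$ the leftmost factor is the identity. Hence $A(\nu')=JRJ$, where
$J=J_\pi([a]_{\nu'})$ is self-adjoint and invertible, and
$R=R([a]_{\nu'},[a]_{-\nu'})$ is positive definite by Lemma
\ref{s:degenerate}(1). So $A(\nu')$ is positive definite, and then so is
$A(\nu)$. The module $[a]_\nu\times[a]_{\nu'}\rtimes\pi$ is therefore unitary,
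and its spherical constituent is $L(\chi)$.

\medskip
This proves (a)$\Rightarrow$(b). The four statements of section \ref{s:plan} are
equivalent, and Theorem \ref{s:theorem} follows. \qed

\end{document}
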